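\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Graph-like continua, entropy and spectrum]{Graph-like continua, horseshoes and the spectrum of zero entropy maps}
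\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuous maps of hereditarily decomposable graph-like continua. We prove that zero topological entropy forces every ergodic measure to be distal. If the continuum is Suslinian, then zero entropy forces every invariant measure to have discrete spectrum, and positive entropy is given by horseshoes. Consequently, a map of a Suslinian arc-like continuum has positive entropy exactly when it has a period which is not a power of $2$.

Darji and Kato conjectured that such equivalences need only hereditary decomposability. We disprove their conjecture and determine the extent of its failure. The non-atomic ergodic systems carried by maps of hereditarily decomposable arc-like continua, all of whose periods are powers of $2$, are precisely the ergodic extensions of the dyadic odometer.
\end{abstract}

\maketitle

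\section{Introduction}

Throughout, a \emph{dynamical system} $(X,f)$ consists of a compact metric space $(X,d)$ and a continuous map $f\colon X\to X$. Its topological entropy is denoted by $\htop(f)$. A \emph{continuum} is a nonempty compact connected metric space.

Maps of topological graphs obey a dichotomy. If the entropy is positive, then it is produced by horseshoes, by theorems of Misiurewicz \cite{Mis} and of Llibre and Misiurewicz \cite{LM}. If it is zero, then all invariant measures have discrete spectrum, by a theorem of Li, Oprocha and Zhang \cite{LOZ}. The latter property implies Sarnak's M\"obius Disjointness Conjecture for the map \cite{HWY}. Li, Oprocha and Zhang extended both halves of the dichotomy to the quasi-graphs of Mai and Shi \cite{MS}, which are graphs with finitely many oscillating rays attached, and they asked how far it reaches.

\begin{que}[{\cite[Question 1.1]{LOZ}}]\label{q:main}
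On which one-dimensional continua does zero topological entropy force all invariant measures to have discrete spectrum?
\end{que}

Branching is one obstruction. The property fails on dendrites with uncountably many endpoints \cite{LOZ}, while it holds when the set of endpoints has countable closure \cite{FHKOR}. In this paper we keep the branching bounded and allow local connectedness to fail badly.

An \emph{$\eps$-map} is a continuous map whose fibers have diameter less than $\eps$. We call a continuum \emph{graph-like} if there is one graph $G$ into which it admits an $\eps$-map for every $\eps>0$, and \emph{arc-like} if $G$ can be taken to be an arc. A continuum is \emph{hereditarily decomposable} if each nondegenerate subcontinuum is the union of two proper subcontinua. It is \emph{Suslinian} if every family of pairwise disjoint nondegenerate subcontinua is countable. Suslinian continua are hereditarily decomposable, and they include all rational curves. Quasi-graphs are Suslinian and graph-like (Example~\ref{ex:qg}). In general, however, a Suslinian graph-like continuum can have infinitely many arc components, nested to infinite depth.

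For $s\ge2$, an \emph{$s$-horseshoe} for $f$ consists of an arc-like subcontinuum $I$ and pairwise disjoint subcontinua $J_1,\dots,J_s\subset I$ with $f(J_i)=I$ for all $i$. Our first result establishes the full dichotomy in the Suslinian case.

\begin{thm}\label{thm:sus}
Let $f$ be a continuous map of a Suslinian graph-like continuum $X$.
\begin{enumerate}
\item If $\htop(f)=0$, then every invariant measure, ergodic or not, has discrete spectrum, and the M\"obius function is linearly disjoint from $(X,f)$.
\item If $\htop(f)>0$, then there are strictly increasing sequences $k_n,s_n$ such that $f^{k_n}$ has an $s_n$-horseshoe and $\frac1{k_n}\log s_n\to\htop(f)$.
\end{enumerate}
\end{thm}

Without the Suslinian property, discrete spectrum has to be replaced by Zimmer's generalized discrete spectrum \cite{Zim}. An ergodic system has this property, or is \emph{distal}, if it is obtained from the one-point system by a possibly transfinite sequence of compact extensions and inverse limits.

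\begin{thm}\label{thm:distal}
Let $f$ be a continuous map of a hereditarily decomposable graph-like continuum. If $\htop(f)=0$, then every ergodic invariant measure of $f$ is distal.
\end{thm}

Mouron \cite{Mou}, in the arc-like case, and Darji and Kato \cite{DK}, in general, proved that homeomorphisms of these continua have zero entropy. Our argument shows directly that their ergodic measures are distal, which is a stronger conclusion (Remark~\ref{rem:homeo}).

We now turn to periodic points. By the Bowen--Franks--Misiurewicz theorem, an interval map has positive entropy if and only if it has a period which is not a power of $2$. Minc and Transue \cite{MT} extended Sharkovsky's theorem to hereditarily decomposable arc-like continua. L\"u, Xiong and Ye \cite{LXY} then asked whether the Bowen--Franks--Misiurewicz theorem extends too, and proved this for a restricted class. Darji and Kato recorded the problem as open. They conjectured \cite[Section~6]{DK} that the equivalences between positive entropy, horseshoes and periods which are known for graph maps hold on all hereditarily decomposable graph-like continua. For Suslinian arc-like continua this is true.

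\begin{thm}\label{thm:BFM}
For a continuous map $f$ of a Suslinian arc-like continuum the following are equivalent:
\begin{enumerate}
\item $\htop(f)>0$;
\item some iterate of $f$ has a horseshoe;
\item $f$ has a periodic point whose period is not a power of $2$.
\end{enumerate}
\end{thm}

In general the conjecture is false, and ``distal'' cannot be improved to ``discrete spectrum'' in Theorem~\ref{thm:distal}. All measure preserving systems below act on standard probability spaces.

\begin{thm}\label{thm:ex}
There are hereditarily decomposable arc-like continua $Z_1,Z_2$ and continuous surjections $F_i\colon Z_i\to Z_i$ with the following properties.
\begin{enumerate}
\item The periods of $F_1$ are exactly $1,2,4,\dots$, and every ergodic extension of the dyadic odometer is isomorphic to an invariant measure of $F_1$. In particular, $\htop(F_1)=\infty$, although no iterate of $F_1$ has a horseshoe.
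\item The map $F_2$ has zero topological entropy and has an ergodic invariant measure without discrete spectrum.
\end{enumerate}
\end{thm}

The next theorem shows that $F_1$ already exhibits every ergodic system which a counterexample of this kind can carry.

\begin{thm}\label{thm:odo}
Let $f$ be a continuous map of a hereditarily decomposable arc-like continuum $X$, all of whose periods are powers of $2$. Suppose that $\mu$ is a non-atomic ergodic invariant measure. Then $f$ has infinitely many periods, and $(X,\mu,f)$ is an extension of the dyadic odometer. If $X$ is Suslinian, then $(X,\mu,f)$ is isomorphic to the dyadic odometer.
\end{thm}

In particular, a map of such a continuum with finitely many periods has zero entropy. Two limitations should be noted. We do not claim that every non-Suslinian continuum fails the property in Question~\ref{q:main}. Also, the implication from periods to entropy is proved here only for arc-like continua.

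The proofs in \cite{LOZ} reduce quasi-graph maps to graph maps in finitely many steps. No such reduction is available here. Instead we follow the images of subcontinua of positive measure, whose measure can only grow with time.

Section~\ref{sec:prelim} contains the topological preparations. Theorem~\ref{thm:distal} is proved in Section~\ref{sec:distal}, Theorem~\ref{thm:sus} in Section~\ref{sec:sus}, and Theorems~\ref{thm:BFM} and~\ref{thm:odo} in Section~\ref{sec:arc}. The examples are constructed in Section~\ref{sec:ex}.

\section{Graph-like continua}\label{sec:prelim}

In this section we collect some covering properties of graph-like continua and show how decomposability produces disjoint subcontinua of positive measure. We use \cite{Nad} for continuum theory and \cite{Gla,Wal} for ergodic theory. Invariant measures are Borel probability measures.

For a graph-like continuum $X$ we fix a graph $G$, whose edges are arcs, and $\frac1k$-maps $\pi_k\colon X\to G$. If $X$ is arc-like, we take $G=[0,1]$ with a single edge, and we arrange that $\pi_k(X)\subset(0,1)$. The set $\pi_k^{-1}\pi_k(A)$ lies in the $\frac1k$-neighborhood of $A$. Hence disjoint closed sets have disjoint images for large $k$. Moreover, if $B$ is closed and $\pi_k(A)\subset\pi_k(B)$ for infinitely many $k$, then $A\subset B$.

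\begin{exam}\label{ex:qg}
By \cite[Theorem 2.24]{MS}, a quasi-graph is obtained from a graph $X_0$ in finitely many steps $X_i=X_{i-1}\cup L_i$. Here $L_i$ is a ray which meets $X_{i-1}$ only in its endpoint and whose limit set lies in $X_{i-1}$. An $\eps$-map from $X_{i-1}$ to a graph extends to an $\eps$-map of a compact neighborhood, hence over a tail of $L_i$. The rest of $L_i$ can be sent homeomorphically onto a new arc attached to the graph. Only finitely many topological types of graphs arise in this way, so quasi-graphs are graph-like. They are also countable unions of arcs. By the Baire and boundary bumping theorems, each nondegenerate subcontinuum contains a subarc of one of these arcs. So quasi-graphs are Suslinian.
\end{exam}

\subsection{Coverings and horseshoes}
We say that a continuum $K$ \emph{covers} $L$ under a map $g$ if $g$ sends some subcontinuum of $K$ onto $L$. Recall that a nonempty intersection of subcontinua of an arc-like continuum is a continuum. The following facts are also classical.

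\begin{lem}\label{lem:classical}
Let $X$ be an arc-like continuum.
\begin{enumerate}
\item If $K$ is a continuum and $g\colon K\to X$ is continuous, then $K$ covers every subcontinuum of $g(K)$.
\item If $J\subset X$ is a continuum and $g\colon J\to X$ is continuous, with $g(J)\supset J$ or $g(J)\subset J$, then $g$ has a fixed point.
\item Every family of pairwise intersecting subcontinua of $X$ has a common point.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the weak confluence of maps onto arc-like continua \cite[Theorem 12.46]{Nad}. In (2), the function $\pi_k\circ g-\pi_k$ has a zero in $J$ for each $k$, and any limit of these zeros is a fixed point. In (3), the images under $\pi_k$ are pairwise intersecting compact intervals, so they have a common point. Any limit of preimages of these points lies in every member of the family.
\end{proof}

\begin{lem}\label{lem:horse}
Let $(X,f)$ be a dynamical system.
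\begin{enumerate}
\item If $f^k$ has an $s$-horseshoe, then $f^{kn}$ has an $s^n$-horseshoe for every $n\ge1$, the map $f^k$ has points of all periods, and $\htop(f)\ge\frac1k\log s$.
\item Let $\lambda\ge0$ and let $\cB$ be a nonempty finite family of arc-like subcontinua. Suppose that for each $B\in\cB$ there are $n\geq1$, $B'\in\cB$ and more than $e^{\lambda n}$ pairwise disjoint subcontinua of $B$ which cover $B'$ under $f^n$. Then some $f^k$ has an $s$-horseshoe with $s>e^{\lambda k}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{lem:classical}(1), for each word $w=i_0\dots i_{n-1}$ there is a continuum $J_w$ with $f^{kt}(J_w)\subset J_{i_t}$ for $t<n$ and $f^{kn}(J_w)=I$. These continua form an $s^n$-horseshoe. Each contains a fixed point of $f^{kn}$, and for $w=12\dots2$ this point has period $n$ under $f^k$. The entropy bound holds because the sets $J_i$ are at positive distance from each other.

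(2) The map $B\mapsto B'$ has a cycle. Pull the given subcontinua back around this cycle by Lemma~\ref{lem:classical}(1). The times add up, and the numbers of disjoint subcontinua multiply.
\end{proof}

Away from finitely many points, a graph-like continuum offers only two directions of escape.

\begin{lem}\label{lem:middle}
Every graph-like continuum $X$ contains a finite set $V$ with the following property. Let $N\subset X\setminus V$ be a continuum. Then $N$ is arc-like, and any three pairwise disjoint subcontinua of $N$ can be labelled $B^-,M,B^+$ in such a way that:
\begin{itemize}
\item[$(*)$] if $K$ is a continuum, $g\colon K\to X$ is continuous, $g(K)\cap M\ne\emptyset$ and $g(K)\not\subset N$, then $K$ covers $B^-$ or $B^+$ under $g$.
\end{itemize}
If $X$ is arc-like, we can take $V=\emptyset$ and require in addition that every subcontinuum meeting both $B^-$ and $B^+$ contains $M$.
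\end{lem}
\begin{proof}
Pass to a subsequence along which, for each vertex $v$ of $G$, the sets $\pi_k^{-1}(v)$ are all empty or converge to a point. Let $V$ be the set of these limits. For large $k$, a continuum missing $V$ is mapped by $\pi_k$ into the interior of an edge. In particular, it is arc-like. The three given subcontinua of $N$ are mapped to disjoint intervals. Let $M$ be one whose image lies between the other two for infinitely many $k$, and consider only these $k$. The last sentence of the lemma is now clear.

To prove $(*)$, choose an open set $O\supset N$ such that $\overline O$ misses $V$ and does not contain $g(K)$. Let $K'$ be a component of $g^{-1}(\overline O)$ which meets $g^{-1}(M)$. By boundary bumping, $g(K')\not\subset O$. The continuum $N\cup g(K')$ misses $V$, so its image under $\pi_k$ lies in an edge for large $k$. In this edge the interval $\pi_kg(K')$ meets $\pi_k(M)$ and is not contained in the interval $\pi_k(N)$. It therefore contains $\pi_k(B^-)$ or $\pi_k(B^+)$. One alternative occurs infinitely often, so $g(K')$ contains $B^-$ or $B^+$. Since $g(K')$ is arc-like, Lemma~\ref{lem:classical}(1) applies.
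\end{proof}

\subsection{Subcontinua of positive measure}
Let $D$ be twice the number of edges of $G$. Thus $D=2$ for arc-like continua.

\begin{lem}\label{lem:D}
Let $K,K_1,\dots,K_r$ be subcontinua of a graph-like continuum, and suppose that every $K_i$ meets $K$. Then their union is already the union of $K$ and at most $D$ of the sets $K_i$. In particular, in a family of pairwise disjoint subcontinua, at most $D$ members meet $K$ without being contained in $K$.
\end{lem}
\begin{proof}
After discarding redundant sets, we may assume that each $K_i$ has a point $x_i$ outside $K\cup\bigcup_{j\ne i}K_j$. For $\pi=\pi_k$ with $k$ large, the point $p_i=\pi(x_i)$ is outside the image of that union. It suffices to show that no edge contains three of these points. Suppose that $p_1<p_2<p_3$ in some edge. The connected set $\pi(K_2)$ contains $p_2$ and omits $p_1,p_3$, so it lies in $(p_1,p_3)$. The set $\pi(K)$ meets it and omits all three points, so we may assume that $\pi(K)\subset(p_1,p_2)$. Now $\pi(K_3)$ meets $\pi(K)$ and omits $p_1,p_2$. So it lies in $(p_1,p_2)$, although it contains $p_3$. This is a contradiction.
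\end{proof}

\begin{lem}\label{lem:split}
Let $\nu$ be a finite non-atomic Borel measure on a hereditarily decomposable graph-like continuum. Every subcontinuum $N$ with $\nu(N)>0$ contains arbitrarily many pairwise disjoint subcontinua of positive measure.
\end{lem}
\begin{proof}
The support $S$ of $\nu|_N$ is infinite. Call a cover $(A_1,\dots,A_r)$ of $S$ by subcontinua of $N$ \emph{irredundant} if every member has a \emph{private point}, that is, a point of $S$ lying in no other member. We show that irredundant covers exist for every $r$. For $r=1$ take $N$.

Given an irredundant cover with $r$ members, shrink it by Zorn's lemma to a cover $(A_1,\dots,A_r)$ which is minimal under memberwise inclusion. Shrinking preserves private points. Some member, say $A_1$, is nondegenerate. Write it as a union $A'\cup A''$ of proper subcontinua. By minimality, neither $(A',A_2,\dots,A_r)$ nor $(A'',A_2,\dots,A_r)$ covers $S$. Hence $(A',A'',A_2,\dots,A_r)$ is irredundant.

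Each member of an irredundant cover contains a nonempty relatively open subset of $S$, so it has positive measure. By Lemma~\ref{lem:D}, it meets at most $D$ other members. Thus at least $r/(D+1)$ members are pairwise disjoint.
\end{proof}

\begin{cor}\label{cor:net}
Let $\nu$ be a non-atomic probability measure on a hereditarily decomposable graph-like continuum, and let $\eps>0$. There are finitely many subcontinua of positive measure such that every subcontinuum meeting all of them has measure greater than $1-\eps$.
\end{cor}
\begin{proof}
Put $\eta=\eps/(D+1)$. Let $E$ be a Borel set of positive measure. Lemma~\ref{lem:split}, applied to $\nu|_E$, gives more than $1/\eta$ disjoint subcontinua meeting $E$ in positive measure. One of them has $\nu$-measure less than $\eta$. By exhaustion, there are subcontinua $A_1,\dots,A_r$ with $0<\nu(A_i)<\eta$ and $\nu(\bigcup A_i)>1-\eta$. If a subcontinuum $K$ meets all of them, then $\nu(K)>1-\eta-D\eta$ by Lemma~\ref{lem:D}.
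\end{proof}

\section{Zero entropy and distal measures}\label{sec:distal}

In this section we prove Theorem~\ref{thm:distal}. We need the Furstenberg--Zimmer structure theorem in the following form (see \cite{Zim} and \cite[Chapters 9 and 10]{Gla}).

\begin{thm}\label{thm:FZ}
Every invertible ergodic system $(X,\mu,f)$ has a distal factor $(\Omega,\nu,T)$ over which it is relatively weakly mixing. In particular, if $\mu=\int\mu_\omega\,d\nu(\omega)$ is the disintegration over this factor, then for every $r\ge1$ the measure
\[
\mu^{(r)}=\int\delta_\omega\otimes\mu_\omega^{\otimes r}\,d\nu(\omega)
\]
on $\Omega\times X^r$ is ergodic for $T\times f\times\dots\times f$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:distal}]
Let $\mu$ be an ergodic measure. It has zero entropy, so $f$ is invertible modulo $\mu$ and Theorem~\ref{thm:FZ} applies. Suppose that the factor map is not an isomorphism. The invariant set $\{(\omega,x,x)\}$ then has $\mu^{(2)}$-measure zero, so almost all $\mu_\omega$ are non-atomic. After removing a null set we may assume that $\mu_\omega$ is non-atomic and $f_*\mu_\omega=\mu_{T\omega}$ for every $\omega$. For each continuum $J$, the sequence $\mu_{T^n\omega}(f^nJ)$ is then nondecreasing.

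\smallskip
\noindent\textbf{Claim.} For almost every $\omega$, every subcontinuum $J$ with $\mu_\omega(J)>0$ satisfies $\mu_{T^n\omega}(f^nJ)\to1$.

\begin{proof}[Proof of Claim]
Fix $\eps>0$. Let $E_r$ be the set of $(\omega,x_1,\dots,x_r)$ such that every subcontinuum containing $x_1,\dots,x_r$ has $\mu_\omega$-measure greater than $1-\eps$. The function $(\omega,K)\mapsto\mu_\omega(K)$ is Borel on the product of $\Omega$ with the hyperspace of subcontinua. So $E_r$ is coanalytic, hence measurable. By Corollary~\ref{cor:net}, for each $\omega$ there is an $r$ such that the section of $E_r$ over $\omega$ has positive $\mu_\omega^{\otimes r}$-measure. Hence $\mu^{(r)}(E_r)>0$ for some $r$.

By ergodicity, for almost every $\omega$ the orbit of $\mu_\omega^{\otimes r}$-almost every point over $\omega$ visits $E_r$. If $\mu_\omega(J)>0$, one of these points lies in $\{\omega\}\times J^r$. At a time $n$ when it visits $E_r$ we have $\mu_{T^n\omega}(f^nJ)>1-\eps$. Now let $\eps$ tend to zero along a sequence.
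\end{proof}

For $L,m\in\N$, let $\Omega_{L,m}$ be the set of $\omega$ for which there is a family of $D+2$ subcontinua $J$, at mutual distances greater than $1/L$, each satisfying
\[
\mu_\omega(J)>1/L\quad\text{and}\quad\mu_{T^m\omega}(f^mJ)>1-1/L.
\]
These sets are analytic. By Lemma~\ref{lem:split} and the Claim they cover almost all of $\Omega$, so one of them has measure $\alpha>0$. Take $\omega$ whose orbit visits it with frequency $\alpha$, and keep every $m$-th visit. We get times $n_0<n_1<\cdots$ with $n_{k+1}-n_k\ge m$ and $n_k/k\to m/\alpha$. Let $\mathcal J_k$ be a family as above for $T^{n_k}\omega$.

If $J\in\mathcal J_k$, then $f^{n_{k+1}-n_k}(J)$ has $\mu_{T^{n_{k+1}}\omega}$-measure greater than $1-1/L$. It therefore meets all members of $\mathcal J_{k+1}$, and by Lemma~\ref{lem:D} it contains at least two of them. So there are at least $2^k$ sequences $J_0,\dots,J_k$ with $J_i\in\mathcal J_i$ and $f^{n_{i+1}-n_i}(J_i)\supset J_{i+1}$. For each sequence there is a point $x$ with $f^{n_i-n_0}(x)\in J_i$ for all $i\le k$. These points are $(n_k+1,1/L)$-separated. Hence $\htop(f)\ge\frac\alpha m\log2>0$, a contradiction.
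\end{proof}

\begin{rem}\label{rem:homeo}
If $f$ is a homeomorphism, then $\mu_{T^n\omega}(f^nJ)$ does not depend on $n$, and the Claim already contradicts Lemma~\ref{lem:split}. In this case no assumption on entropy is needed. Distal systems have zero entropy, so we recover the theorem of Mouron and of Darji and Kato mentioned in the introduction.
\end{rem}

\begin{rem}
Hereditary decomposability cannot be omitted. The Chacon subshift is minimal, has a weakly mixing invariant measure, and has $2n-1$ words of each length $n\ge2$ (see \cite{Fer}). Its suspension has $\eps$-maps onto its Rauzy graphs. These have first Betti number $3$ and no endpoints, so they belong to finitely many topological types. Thus the suspension is graph-like. Its time-one map has zero entropy and contains the subshift.
\end{rem}

\section{Dynamics on Suslinian graph-like continua}\label{sec:sus}

In this section $X$ is a Suslinian graph-like continuum and $f\colon X\to X$ is continuous. Both parts of Theorem~\ref{thm:sus} will follow from one covering property, Proposition~\ref{prop:neck}.

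\subsection{A finite family of continua to be covered}
The first lemma is a standard consequence of the Suslinian property; compare \cite[Lemma 4]{Lip}, where a related property is applied to homeomorphisms.

\begin{lem}\label{lem:countable}
For every $\eps>0$, a Suslinian continuum is a countable union of subcontinua of diameter less than $\eps$.
\end{lem}
\begin{proof}
We may assume that the continuum is nondegenerate. Call a nondegenerate subcontinuum small if its diameter is at most $\eps/4$. Every point lies in a small subcontinuum. A maximal disjoint family $\mathcal A$ of small subcontinua is countable, and every small subcontinuum meets one of its members. For each $A\in\mathcal A$, take the closure of the union of all small subcontinua meeting $A$.
\end{proof}

By repeated use of this lemma we fix a countable family $\cN$ of subcontinua with the following property: for each $\eps>0$, both $X$ and every member of $\cN$ are unions of members of $\cN$ of diameter less than $\eps$. This family does not depend on any measure. Let $V$ be the finite set from Lemma~\ref{lem:middle}. We will use the following observation.
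\begin{itemize}
\item[$(\dagger)$] Let $\nu$ be a finite non-atomic measure, $N\in\cN\cup\{X\}$, $\nu(N)>0$ and $\eps>0$. Then $N\setminus V$ contains arbitrarily many pairwise disjoint members of $\cN$ with positive measure and diameter less than $\eps$.
\end{itemize}
Indeed, choose distinct points of the support of $\nu|_N$ outside $V$, and small balls around them. In a cover of $N$ by very small members of $\cN$ contained in $N$, each of these balls meets some member in positive measure.

\begin{prop}\label{prop:neck}
Let $\nu$ be a non-atomic probability measure on $X$ and let $0<\delta<1$. There are a closed set $Y$ with $\nu(Y)>1-\delta$ and a nonempty finite family $\cB\subset\cN$ of arc-like continua of positive measure with the following property. If $K$ is a continuum, $g\colon K\to X$ is continuous, $g(K)\cap Y\ne\emptyset$ and $\diam g(K)>\delta$, then $K$ covers a member of $\cB$ under $g$.
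\end{prop}
\begin{proof}
Call $M\in\cN$ \emph{good} if there are $N,B^-,B^+\in\cN$ satisfying $(*)$ of Lemma~\ref{lem:middle}, with $B^\pm\subset N\subset X\setminus V$, $\diam N<\delta$ and $\nu(B^\pm)>0$. Let $E$ be the complement of the union of the good sets, and suppose that $\nu(E)>0$. Apply $(\dagger)$ twice to $\nu|_E$. We obtain $N\in\cN$ missing $V$ with $\diam N<\delta$, and three disjoint members of $\cN$ inside $N$, each meeting $E$ in positive measure. By Lemma~\ref{lem:middle} one of the three is good, which is a contradiction.

So there is a finite union $Y$ of good sets with $\nu(Y)>1-\delta$. Let $\cB$ consist of the corresponding continua $B^\pm$.
\end{proof}

\subsection{Discrete spectrum}
Recall that an invariant measure $\mu$ has \emph{discrete spectrum} if the eigenfunctions of the isometry $U\varphi=\varphi\circ f$ span a dense subspace of $L^2(\mu)$. Call a set $A\subset X$ \emph{$\delta$-quiet} if $\{n\colon\diam f^n(A)>\delta\}$ has upper density at most $\delta$.

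\begin{lem}\label{lem:quiet}
Suppose that $\htop(f)=0$. For every non-atomic ergodic measure $\nu$ and every $\delta\in(0,1)$, some $\delta$-quiet member of $\cN$ has positive $\nu$-measure.
\end{lem}
\begin{proof}
We first show that for each $\eps\in(0,1)$ there is $K\in\cN$ with
\begin{equation}\label{eq:small}
0<\nu(f^nK)\le\eps\quad\text{for all }n\ge0.
\end{equation}
Suppose not. Since $\nu(f^nK)$ is nondecreasing, every $K\in\cN$ of positive measure then has $\nu(f^nK)>\eps$ for all large $n$. As $\nu$ is non-atomic, there is $\delta'<\eps$ such that closed sets of diameter at most $\delta'$ have measure less than $\eps$. Take $Y',\cB'$ from Proposition~\ref{prop:neck} for $\delta'$. For large $n$, the continuum $f^nK$ meets $Y'$ and has diameter greater than $\delta'$. So $K$ covers a member of $\cB'$ under $f^n$. By $(\dagger)$, each $B\in\cB'$ contains $|\cB'|+1$ disjoint members of $\cN$ of positive measure. For large $n$, two of them cover the same member of $\cB'$. Lemma~\ref{lem:horse} with $\lambda=0$ gives $\htop(f)>0$, a contradiction.

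Now take $Y,\cB$ from Proposition~\ref{prop:neck} for $\delta$, and take $K$ satisfying \eqref{eq:small} with $\eps<\min_{B\in\cB}\nu(B)$. No image $f^nK$ contains a member of $\cB$. Thus $\diam f^nK\le\delta$ whenever $f^nK$ meets $Y$. By the ergodic theorem, some point of $K$ visits $Y$ with frequency greater than $1-\delta$. So $K$ is $\delta$-quiet.
\end{proof}

The passage from quiet sets to discrete spectrum is a variant of the known criteria in terms of mean metrics (cf.\ \cite{HWY}). We give it in full, because the measure need not be ergodic.

\begin{proof}[Proof of Theorem~\ref{thm:sus}(1)]
Let $\mu$ be invariant. The points of period $n$ form a set which is invariant modulo $\mu$, and $U^n$ is the identity on the corresponding summand of $L^2(\mu)$. So we may assume that the periodic points form a null set. Almost all ergodic components of $\mu$ are then non-atomic.

Fix $\delta\in(0,1)$. Consider the sets $f^{-j}(K)$, where $j\ge0$ and $K\in\cN$ is $\delta$-quiet. There are countably many of them, and they are $\delta$-quiet. By Lemma~\ref{lem:quiet}, their union has full measure for every non-atomic ergodic measure, and hence for $\mu$. So there are disjoint $\delta$-quiet Borel sets $E_1,\dots,E_r$ of total measure greater than $1-\delta$. Let $H$ be the span of their indicator functions, and let $P_H$ be the orthogonal projection onto $H$.

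Let $\varphi$ be a continuous function with $|\varphi|\le1$ and with modulus of continuity $\kappa$. Then
\[
\dist(U^n\varphi,H)^2\le\kappa(\delta)^2+\delta+\sum_{i\colon\diam f^n(E_i)>\delta}\mu(E_i).
\]
The Ces\`aro averages of the right side have upper limit at most $\kappa(\delta)^2+2\delta$. Let $\varphi_c$ be the component of $\varphi$ orthogonal to all eigenfunctions. Since $U$ is an isometry,
\[
\|\varphi_c\|^2=\langle U^n\varphi_c,U^n\varphi\rangle\le\|P_HU^n\varphi_c\|+\dist(U^n\varphi,H).
\]
As $H$ has finite dimension, the Ces\`aro averages of $\|P_HU^n\varphi_c\|$ tend to zero by the Koopman--von Neumann theorem. Hence $\|\varphi_c\|^4\le\kappa(\delta)^2+2\delta$. Letting $\delta\to0$ gives $\varphi_c=0$. Thus $\mu$ has discrete spectrum.

Linear disjointness means that for every $x\in X$ and every continuous $\varphi$, the product of the M\"obius function with $a_n=\varphi(f^nx)$ has Ces\`aro limit zero. By \cite[Theorem 1.2]{HWY}, this holds for every homeomorphism all of whose invariant measures have discrete spectrum. To reduce to that case, put $a_n=0$ for $n<0$ and consider the orbit closure of $(a_n)$ under the two-sided shift. Its invariant measures are carried by the zero sequence and the $\omega$-limit set of $(a_n)$. So each of them is a convex combination of a point mass and a factor of the natural extension of an invariant measure of $f$. All such measures have discrete spectrum, and the cited theorem applies.
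\end{proof}

\subsection{Horseshoes and topological entropy}
As in Katok's theorem for surface diffeomorphisms \cite{Kat}, we build horseshoes from separated orbit segments of an ergodic measure. Proposition~\ref{prop:neck} takes the place of hyperbolicity.

\begin{proof}[Proof of Theorem~\ref{thm:sus}(2)]
Fix $0<\lambda<\htop(f)$. By Lemma~\ref{lem:horse}(1), it suffices to find an $s$-horseshoe for some $f^k$ with $s>e^{\lambda k}$. We verify the hypothesis of Lemma~\ref{lem:horse}(2).

By the variational principle, there are an ergodic measure $\nu$ and a finite Borel partition $\cP$ with $h:=h_\nu(f,\cP)>\lambda$. The measure $\nu$ is non-atomic. Choose $\gamma>0$ with $h-2\gamma>\lambda$. Choose $\eta\in(0,\frac1{12})$ so small that, for large $n$, at most $e^{\gamma n}$ words in $\cP^n$ differ from a given word in at most $6\eta n$ places. Take compact subsets of the atoms of $\cP$ whose union $Y_0$ has measure greater than $1-\eta$. Take $\delta\in(0,\eta)$ such that these subsets are at mutual distances greater than $4\delta$. Let $Y,\cB$ be given by Proposition~\ref{prop:neck}, and put $Y_1=Y\cap Y_0$. Then $\nu(Y_1)>1-2\eta$.

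Fix $B\in\cB$ and a large $n$. For $x\in X$ let
\[
T(x)=\{0\le j<n\colon f^jx\in Y_1\}.
\]
By the Birkhoff and Shannon--McMillan--Breiman theorems, there is a subset of $B$ of measure at least $\nu(B)/2$ on which $|T(x)|\ge(1-3\eta)n$ and the $\cP$-name of $x$ of length $n$ has measure at most $e^{-(h-\gamma)n}$. In this subset we can choose a finite set $S$ with
\[
|S|\ge\tfrac12\nu(B)e^{(h-2\gamma)n},
\]
whose names differ pairwise in more than $6\eta n$ places. Thus for distinct $x,x'\in S$,
\begin{equation}\label{eq:sep}
d(f^jx,f^jx')>4\delta\quad\text{for some }j\in T(x)\cap T(x').
\end{equation}

Fix $x\in S$. The subcontinua of $B$ containing $x$ form a connected subset of the hyperspace. On this subset the function $K\mapsto\max_{j\in T(x)}\diam f^j(K)$ is continuous. It vanishes at $\{x\}$, and by \eqref{eq:sep} it exceeds $4\delta$ at $B$. Choose a continuum $K_x$ at which it equals $2\delta$. By \eqref{eq:sep}, the continua $K_x$, $x\in S$, are pairwise disjoint.

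At a time $j\in T(x)$ where the maximum is attained, $f^j(K_x)$ meets $Y$ and has diameter $2\delta$. So $K_x$ covers a member of $\cB$ under $f^j$. Consequently there are $j<n$ and $B'\in\cB$ such that at least $|S|/(n|\cB|)$ of the continua $K_x$ cover $B'$ under $f^j$. For large $n$ this number exceeds $e^{\lambda n}$, and hence exceeds $e^{\lambda j}$. Finally $j\ne0$, because two disjoint sets cannot both contain $B'$.
\end{proof}

If $X$ is a countable union of arcs, then $\cN$ can be chosen to consist of arcs. The horseshoes are then formed by arcs, as they are in \cite{LM,LOZ}.

\section{Dynamics on arc-like continua}\label{sec:arc}

In this section $X$ is arc-like and $f\colon X\to X$ is continuous. We first show that the images of a subcontinuum of positive measure eventually fill out a cyclic partition. We then relate these partitions to periodic points.

\subsection{Cyclic partitions}
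Fix an ergodic measure $\mu$. For a subcontinuum $K$, the sets $f^{-n}(f^nK)$ increase with $n$. Put
\[
K^*=\bigcup_{n\ge0}f^{-n}(f^nK),\qquad c(K)=\mu(K^*)=\lim_{n\to\infty}\mu(f^nK).
\]

\begin{lem}\label{lem:cyclic}
If $\mu(K)>0$, then $c(K)=1/m$ for some $m\in\N$. Modulo null sets, there is a partition $(K_j^*)_{j\in\Z/m\Z}$ of $X$ with $K_0^*=K^*$, $f^{-1}(K^*_{j+1})=K_j^*$ and $f^nK\subset K_n^*$ for all $n\ge0$.
\end{lem}
\begin{proof}
Put $c=c(K)$ and $r(n)=\mu(K^*\cap f^{-n}K^*)$. By invariance of $\mu$,
\[
\lim_{N\to\infty}\mu(f^{N+i}K\cap f^{N+j}K)=r(|i-j|)\qquad(i,j\ge0).
\]
For each $N$ choose $\pi=\pi_k$ with $\mu(\pi^{-1}\pi(f^{N+i}K)\setminus f^{N+i}K)<1/N$ for all $i\le N$. Let $\theta\colon(0,1)\to[0,1]$ be a nondecreasing map carrying Lebesgue measure to $\pi_*\mu$. The sets $\theta^{-1}(\pi f^{N+i}K)$ are intervals. A diagonal limit as $N\to\infty$ gives intervals $I_i=[a_i,a_i+c]\subset[0,1]$ with
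\[
|I_i\cap I_j|=r(|i-j|)\qquad(i,j\ge0).
\]
By the mean ergodic theorem, $n^{-2}\sum_{i,j<n}r(|i-j|)\to c^2$. Hence $\frac1n\sum_{i<n}\mathbf 1_{I_i}\to c$ in $L^2[0,1]$.

It follows that every weak limit $\sigma$ of $\frac1n\sum_{i<n}\delta_{a_i}$ satisfies $\sigma([t-c,t])=c$ for almost all $t\in[0,1]$. Its distribution function vanishes for $t<0$. By induction on $j\geq0$, this function equals $(j+1)c$ on $(jc,(j+1)c)\cap[0,1]$. So $\sigma$ is carried by $c\Z$. Therefore $\dist(a_i,c\Z)\to0$ along a set of density one.

For a given $n$ we can thus find $i$ with both $a_i$ and $a_{i+n}$ arbitrarily close to $c\Z$. This shows that $r(n)\in\{0,c\}$. In other words, any two of the sets $f^{-n}K^*$ are equal or disjoint modulo $\mu$. Let $m$ be the least positive integer with $r(m)=c$. By ergodicity, the sets $f^{-i}K^*$, $0\le i<m$, partition $X$. Put $K^*_{-i}=f^{-i}K^*$. Finally, $f^{-n}(f^nK)\subset K^*=f^{-n}(K_n^*)$ gives $f^nK\subset K_n^*$ modulo $\mu$.
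\end{proof}

\subsection{Periods and entropy}
Under the hypothesis of the next proposition the entropy is known to be positive (see \cite[Section 6]{DK}). We give a short proof which yields a horseshoe.

\begin{prop}\label{prop:period}
If $X$ is hereditarily decomposable and $f$ has a period which is not a power of $2$, then some iterate of $f$ has a horseshoe.
\end{prop}
\begin{proof}
Passing to an iterate, we may assume that there is an orbit $P=\{x_i\colon i\in\Z/p\Z\}$, where $p$ is an odd prime and $f(x_i)=x_{i+1}$. Replace $X$ by the smallest subcontinuum which contains $P$ and is mapped into itself.

Call a subcontinuum $K$ \emph{big} if $f^nK\supset P$ for some $n$, and hence for all large $n$. Apply Lemma~\ref{lem:cyclic} to the uniform measure on $P$. Since $m\in\{1,p\}$, every subcontinuum containing two points of $P$ is big. So a continuum $K\ni x_i$ fails to be big exactly when $f^nK\cap P=\{x_{i+n}\}$ for all $n$. Let $\mathcal S_i$ be the family of these continua. It contains $\{x_i\}$ and is closed under finite unions. For $i\ne j$, members of $\mathcal S_i$ and $\mathcal S_j$ are disjoint. Otherwise their union would be a big continuum whose images contain only two points of $P$. Let $Y_i$ be the closure of $\bigcup\mathcal S_i$. It is a continuum, and $f(Y_i)\subset Y_{i+1}$.

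Let $A$ be the smallest subcontinuum containing $P$. Every big continuum covers $A$ under $f^n$ for all large $n$. So two disjoint big subcontinua of $A$ give a horseshoe. Suppose that there are no such two. By Lemma~\ref{lem:classical}(3), the big subcontinua of $A$ have a common point $q$. A subcontinuum of $A\setminus\{q\}$ containing $x_i$ belongs to $\mathcal S_i$. If $q\ne x_i$, such continua come arbitrarily close to $q$, by boundary bumping. Thus $q\in Y_i$ for all $i$.

By Lemma~\ref{lem:D} with $K=\{q\}$ and $D=2$, two of the sets $Y_i$ together contain $P$. One of them is therefore big. It is mapped into itself by $f^p$, so it contains $P$. Then every $Y_i$ contains $P$. The continuum $\bigcap_iY_i$ is mapped into itself by $f$, so $Y_i=X$ for all $i$.

Write $X=X'\cup X''$ with proper subcontinua $X',X''$. Each $\mathcal S_i$ has a member meeting both open sets $X\setminus X'$ and $X\setminus X''$. We obtain $p\ge3$ disjoint continua which meet $X'$ and are not contained in it. This contradicts Lemma~\ref{lem:D}.
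\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BFM}]
Theorem~\ref{thm:sus}(2) shows that (1) implies (2). By Lemma~\ref{lem:horse}(1), condition (2) implies both (1) and (3). By Proposition~\ref{prop:period}, condition (3) implies (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odo}]
By Lemma~\ref{lem:horse}(1), no iterate of $f$ has a horseshoe. Call a subcontinuum \emph{positive} if it has positive $\mu$-measure. By Lemma~\ref{lem:split}, each positive continuum $K$ contains three disjoint positive subcontinua. We label them $B^-,M,B^+$ as in Lemma~\ref{lem:middle}, with $N=K$.

\emph{Step 1. Every positive continuum contains positive subcontinua with arbitrarily small $c$.} Otherwise, by Lemma~\ref{lem:cyclic}, there is a positive $K$ with $c(J)=c(K)=1/m$ for all positive $J\subset K$. Take disjoint positive continua $J_1,J_2\subset M$. Since $J_i^*\subset K^*$, these sets agree modulo $\mu$. So $\mu(K^*\setminus f^{nm}J_i)\to0$. For large $n$, the continuum $f^{nm}J_i$ therefore meets $B^-$ and $B^+$, and hence contains $M$. By Lemma~\ref{lem:classical}(1) we obtain a horseshoe, which is impossible.

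\emph{Step 2. Every positive continuum $K$ contains a positive continuum $A$ with $f^\ell A\subset A$ for some $\ell\ge1$.} Choose a positive $J\subset M$ with $c(J)=1/\ell<\min\mu(B^\pm)$. We have $\mu(J^*\triangle f^{n\ell}J)\to0$. So there is $n_0$ such that the continua $f^{n\ell}J$, $n\ge n_0$, meet $J$ and meet each other. Their measure is too small for them to contain $B^-$ or $B^+$. By $(*)$ they lie in $K$. Let $A$ be the closure of their union.

\emph{Step 3. Conclusion.} By Steps 1 and 2, we can choose $A$ with $c(A)=1/m$ and $m$ arbitrarily large. The sequence $\mu(f^nA)$ is nondecreasing and $f^\ell A\subset A$, so this sequence is constant. Thus $f^nA=A_n^*$ modulo $\mu$. By Lemma~\ref{lem:classical}(2), $A$ contains a periodic point. Let $q$ be its period. The continua $A$, $f^qA$ and $f^{2q}A$ all contain this point. By Lemma~\ref{lem:D}, one of them lies in the union of the other two. Hence two of the residues $0,q,2q$ modulo $m$ coincide, and $m$ divides $2q$.

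So $m$ is a power of $2$ and $q\ge m/2$. Thus $f$ has infinitely many periods, and $e^{2\pi i/2^k}$ is an eigenvalue of $(X,\mu,f)$ for every $k$. The corresponding eigenfunctions generate a factor isomorphic to the dyadic odometer. The sets $A_n^*$ are measurable with respect to this factor.

Finally, let $X$ be Suslinian. Given $\delta\in(0,1)$, take $Y,\cB$ from Proposition~\ref{prop:neck}, and choose $A$ with $1/m<\min_{B\in\cB}\mu(B)$. The continua $f^nA$, $0\le n<m$, contain no member of $\cB$. So those which meet $Y$ have diameter at most $\delta$, and they have total measure greater than $1-\delta$. Hence every continuous function is an $L^2$-limit of functions measurable with respect to the odometer factor. The factor map is therefore an isomorphism.
\end{proof}

\section{Skew products inside arc-like continua}\label{sec:ex}

In this section we prove Theorem~\ref{thm:ex}. The dynamics comes from skew products over the odometer in which some fibers are collapsed. This mechanism is familiar from Kolyada's triangular map of type $2^\infty$ with positive entropy \cite{Kol} and from pinched skew products \cite{Kel}. The task is to place such a system in a hereditarily decomposable arc-like continuum without creating other periods.

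\subsection{The base map}
Let $C$ be the middle-third Cantor set. Identify the $2$-adic integers $\Z_2$ with $C$ by $e(\sum x_i2^i)=\sum2x_i3^{-i-1}$. We call $e(n)$, $n\in\Z$, the \emph{integer points}. They are $0=e(0)$, $1=e(-1)$ and the endpoints of the gaps of $C$. For $k\ge0$ and $0\le w<2^k$, let $I_{k,w}$ be the convex hull of $e(w+2^k\Z_2)$, and let $U_{k,w}$ be its open middle third. The sets $U_{k,w}$ are the gaps of $C$.

We use Delahaye's map $\tau\colon[0,1]\to[0,1]$ \cite{Del}. It translates $I_{k,w}$ onto $I_{k,w+1}$ whenever $w<2^k-1$, sends $1$ to $0$, and is affine on the closure of each remaining gap $U_{k,2^k-1}$. It is a continuous surjection, it maps $I_{k,2^k-1}$ into $I_{k,0}$, and $\tau|_C$ is the dyadic odometer. On $U_{k,2^k-1}$ its slope is $-7/3$, and the image of this gap contains $\overline{U_{k,0}}$.

It follows that the points whose orbits stay in $\bigcup_wU_{k,w}$ form one periodic orbit, of period $2^k$. The sets $\bigcup_wI_{k,w}$ are forward invariant and decrease to $C$. So $\tau$ has no other periodic orbits, and each ergodic measure of $\tau$ is carried by $C$ or by one of these orbits. Since $\tau$ is affine and nonconstant on each gap, every set $\tau^{-j}(C)$ is nowhere dense. By the Baire theorem, the set
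\[
T=\{t\in[0,1]\colon\tau^jt\notin C\text{ for all }j\ge0\}
\]
is dense.

\subsection{The embedding}
Consider the closed countable set
\[
P=\{e(-1)\}\cup\{e(-1-2^k)\colon k\ge0\}.
\]

\begin{prop}\label{prop:embed}
Let $g\colon C\times[-1,1]\to[-1,1]$ be continuous and vanish on $P\times[-1,1]$. Put
\[
\Phi(x,y)=(\tau x,g(x,y)),\qquad W=\bigcap_{n\ge0}\Phi^n(C\times[-1,1]).
\]
There are a hereditarily decomposable arc-like continuum $Z$ and a continuous surjection $F\colon Z\to Z$ such that:
\begin{enumerate}
\item $F$ has one periodic orbit of period $2^k$ for each $k\ge0$, and no others;
\item $(W,\Phi)$ is conjugate to a subsystem of $(Z,F)$ which carries every non-atomic ergodic measure of $F$.
\end{enumerate}
\end{prop}
\begin{proof}
The sections $W_x\subset[-1,1]$, $x\in C$, are nonempty compact intervals, possibly degenerate, and $g(x,W_x)=W_{\tau x}$. The sections over $e(0)$ and over all $e(-2^k)$ equal $\{0\}$. So the section over every integer point is a single point.

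\emph{Step 1. Curves over the gaps.} Extend $g$ to a continuous map $[0,1]\times[-1,1]\to[-1,1]$, and extend $\Phi$ by the same formula. Let $\delta_k$ be the maximum of $|g|$ on $I_{k,2^k-1}\times[-1,1]$. Then $\delta_k\to0$. The set $Q_k=I_{k,0}\times[-\delta_k,\delta_k]$ contains the part of $W$ over $I_{k,0}$.

For each $k$ choose a continuous surjection $\gamma\colon\overline{U_{k,0}}\to Q_k$ which sends each endpoint $x$ to the point of $W$ over $x$. Define $\gamma$ on the closures of the other gaps by
\begin{equation}\label{eq:gamma}
\gamma(\tau t)=\Phi(\gamma(t)),\qquad t\in\overline{U_{k,w}},\quad w<2^k-1.
\end{equation}
The set $\gamma(\overline{U_{k,w}})=\Phi^w(Q_k)$ lies over $I_{k,w}$ and contains the part of $W$ over $I_{k,w}$. Each endpoint $x$ of a gap is still sent to the point of $W$ over $x$. Let $\psi$ be the second coordinate of $\gamma$, and put
\[
\Gamma=W\cup\{(t,\psi(t))\colon t\in[0,1]\setminus C\}.
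\]

We check that $\Gamma$ is closed. Let $t_n\in U_{k_n,w_n}$ and $(t_n,\psi(t_n))\to(x,y)$ with $x\in C$. If infinitely many $t_n$ lie in one gap, then $x$ is an endpoint of that gap and $(x,y)\in W$. Otherwise $k_n\to\infty$, so $\gamma(t_n)\to(x,y)$. If $w_n=w$ infinitely often, then $(x,y)=\Phi^w(0,0)\in W$. If $w_n\to\infty$, then for each $m$ and all large $n$ we have $\gamma(t_n)\in\Phi^m(I_{k_n,w_n-m}\times[-1,1])$. In the limit, $(x,y)\in\Phi^m(C\times[-1,1])$. So again $(x,y)\in W$.

\emph{Step 2. The system $(Z,F)$.} Let $R$ be the set of pairs $((t,y),(\tau t,y'))\in\Gamma^2$ such that $t\notin C$ or $y'=g(t,y)$. We claim that $R$ is closed. It suffices to consider a limit $((x,y),(\tau x,y'))$, with $x\in C$, of pairs whose first base points $t_n$ lie in gaps $U_{k_n,w_n}$. If $x$ is an integer point, then $W_x$ and $W_{\tau x}$ are single points, so $y'=g(x,y)$. If $x$ is not an integer point, then $k_n\to\infty$ and $w_n<2^{k_n}-1$ for large $n$. In this case \eqref{eq:gamma} gives $y'=g(x,y)$. This proves the claim.

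Define the compact space
\[
Z=\{(z_0,z_1,\dots)\colon(z_i,z_{i+1})\in R\text{ for all }i\ge0\},
\]
and let $F$ be the left shift. It is surjective, because $\tau$ is surjective and $\Phi(W)=W$. Let $p\colon Z\to[0,1]$ give the first coordinate of $z_0$. Then $p\circ F=\tau\circ p$.

For $t\in T$, the fiber $p^{-1}(t)$ is one point. If the orbit of $t$ first enters $C$ at time $j$, then the coordinate $z_j$ identifies $p^{-1}(t)$ with $W_{\tau^jt}$. So every fiber is a point or an arc. In particular, $p$ is a monotone surjection, and each set $p^{-1}([a,b])$ is a continuum.

The subsystem $p^{-1}(C)$ is conjugate to $(W,\Phi)$. All periodic points of $\tau$ lie in $T$. Statements (1) and (2) now follow from the properties of $\tau$.

\emph{Step 3. The topology of $Z$.} We show that for $0\le a<b\le1$,
\begin{equation}\label{eq:dense}
p^{-1}([a,b])=\overline{p^{-1}(T\cap(a,b))}.
\end{equation}
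One-point fibers over $[a,b]$ lie in the right side, by compactness and the density of $T$. So it suffices to show that each point $z$ of a nondegenerate fiber $p^{-1}(t)$ is a limit of points of $p^{-1}(T)$ from each side of $t$.

Let $j$ be the first time at which $x=\tau^jt\in C$, and write $z_j=(x,y)$. The point $x$ is not an integer point. Let $I_{k,w_k}$ be the interval of level $k$ containing $x$. Since $y\in W_x\subset\psi(\overline{U_{k,w_k}})$, there are $s_k\in T\cap U_{k,w_k}$ with $(s_k,\psi(s_k))\to(x,y)$. The $2$-adic expansion of $x$ has infinitely many digits of each kind. Hence infinitely many $s_k$ lie on each side of $x$.

Near $t$, the map $\tau^j$ is affine and nonconstant, and the functions $\psi\circ\tau^i$, $i<j$, are continuous. So for large $k$ there are $t_k\in T$ with $\tau^jt_k=s_k$, and they approach $t$ from both sides. The coordinates with indices $0,\dots,j$ of the points $p^{-1}(t_k)$ converge to those of $z$. These coordinates determine $z$, so $p^{-1}(t_k)\to z$. This proves \eqref{eq:dense}.

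A subcontinuum projecting onto $[a,b]$, $a<b$, contains all one-point fibers over $[a,b]$. By \eqref{eq:dense} it equals $p^{-1}([a,b])$. Thus each subcontinuum of $Z$ either has this form or is a point or an arc in one fiber. Three facts follow at once from this list. First, $Z$ is hereditarily decomposable. Second, the intersection of two subcontinua is connected. Third, of any three subcontinua with a common point, one lies in the union of the other two, so $Z$ contains no triod. By Bing's theorem \cite[Theorem 11]{Bing}, a hereditarily decomposable, hereditarily unicoherent continuum without triods is arc-like.
\end{proof}

\subsection{The two examples}
It remains to choose $g$. Note that $W$ carries every invariant measure of $\Phi$ on $C\times[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Choose clopen sets $O_1\supset O_2\supset\cdots$ in $C$ with intersection $P$, whose Haar measures have sum less than $1$. The function $u=\sum_i\mathbf 1_{O_i}$ is finite and locally constant on $C\setminus P$. It tends to infinity at $P$, and $\int u<1$. Below, $\tau^{-1}$ denotes the inverse of $\tau|_C$. By the ergodic theorem, the function
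\[
j(x)=\sup_{n\ge0}\sum_{i=1}^n\bigl(u(\tau^{-i}x)-1\bigr)
\]
takes nonnegative integer values on an invariant Borel set $C_0\subset C\setminus P$ of full Haar measure. On $C_0$ it satisfies
\begin{equation}\label{eq:queue}
j(\tau x)=\max\{0,\,j(x)+u(x)-1\}.
\end{equation}
This is Loynes' construction of a stationary queue \cite{Loy}.

(1) Let $K\subset[\frac23,1]$ be a homeomorphic copy of $C^{\N}$, and let $S\colon K\to K$ correspond to the shift. The sets $2^{-i}K$, $i\ge0$, are pairwise disjoint. For an integer $a\ge0$ put
\[
h_a(0)=0,\qquad h_a(2^{-i}z)=2^{-\max\{0,\,i+a-1\}}S(z)\quad(z\in K,\ i\ge0).
\]
This is a continuous function on a closed subset of $[-1,1]$. Extend it to $[-1,1]$ with $|h_a|\le\min\{1,2^{1-a}\}$. Put $g(x,y)=h_{u(x)}(y)$ for $x\notin P$, and $g(x,y)=0$ for $x\in P$. Then $g$ is continuous. Let $(Z_1,F_1)$ be the system given by Proposition~\ref{prop:embed}. By \eqref{eq:queue}, the Borel injection
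\[
C_0\times K\ni(x,z)\mapsto(x,2^{-j(x)}z)
\]
intertwines $\tau\times S$ with $\Phi$.

Let $(\Omega,\nu,\sigma)$ be an ergodic system with a factor map $\rho$ onto the odometer $(C,\tau)$. Let $\beta\colon\Omega\to C$ be a Borel injection. The map $\omega\mapsto(\rho(\omega),(\beta(\sigma^n\omega))_{n\ge0})$ is an isomorphism onto an invariant measure of $\tau\times S$ carried by $C_0\times K$. Hence the system is isomorphic to an invariant measure of $\Phi$, and so to one of $F_1$. Products of the odometer with Bernoulli shifts show that $\htop(F_1)=\infty$. By Lemma~\ref{lem:horse}(1), no iterate of $F_1$ has a horseshoe.

(2) For $x\in C\setminus\{1\}$, let $v(x)$ be the number of initial digits $1$ in the $2$-adic expansion of $x$. Put $s(x)=(-1)^{v(x)+1}$. Let $\chi(y)=\max\{-1,\min\{1,y\}\}$, and define
\[
g(x,y)=\chi\bigl(s(x)2^{1-u(x)}y\bigr)\ \text{ for }x\notin P,\qquad g(x,y)=0\ \text{ for }x\in P.
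\]
This function is continuous. Let $(Z_2,F_2)$ be the system given by Proposition~\ref{prop:embed}.

All maps $g(x,\cdot)$ are monotone. So an $(n,\eps)$-separated set for $\Phi$ inside one fiber has at most $1+2n/\eps$ points. By Bowen's inequality \cite[Theorem 17]{Bow}, the entropy of $\Phi$ on $C\times[-1,1]$ is at most the entropy of the odometer plus the supremum of the entropies of the fibers. Both terms are zero. The variational principle and Proposition~\ref{prop:embed}(2) give $\htop(F_2)=0$.

By \eqref{eq:queue}, the Borel injection $(x,\xi)\mapsto(x,\xi2^{-j(x)})$ of $C_0\times\{\pm1\}$ intertwines the map $(x,\xi)\mapsto(\tau x,s(x)\xi)$ with $\Phi$. With the product of the Haar measures, this two-point extension of the odometer is the Thue--Morse system. It is ergodic, and the function $\xi$ has a continuous spectral measure (see \cite{Que}). So $F_2$ has an ergodic measure without discrete spectrum.
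\end{proof}

\begin{rem}
There is also a counterexample with finite entropy. In part (1), let $K$ be the middle-third Cantor set of $[\frac23,1]$ and let $S$ be the shift on two symbols. The maps $h_a$ can then be chosen with a common Lipschitz constant. By Bowen's inequality, the resulting map $F$ satisfies $\log2\le\htop(F)<\infty$, and its periods are still the powers of $2$.
\end{rem}

\end{document}
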